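\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\bounded}{\mathcal{B}(\calH)}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Convexity alone stops quantum automata\\ from detecting biased coins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kindler and O'Donnell (2016) proved that the limiting acceptance probability of a quantum finite automaton reading $p$-biased coin tosses is continuous in $p \in (0,1)$. We give a proof in two short paragraphs, using extreme points in place of the structure theory of quantum channels.
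\end{abstract}

\section{Introduction}\label{sec:intro}

In 2011, Aaronson and Drucker~\cite{AD11} studied how well a machine with finite memory can tell a fair coin from a $(\frac12+\eps)$-biased one, when it may toss the coin forever. Classically, this takes $\Omega(1/|\eps|)$ states, by a theorem of Hellman and Cover~\cite{HC70}. Aaronson and Drucker found that a constant number of states is enough for a quantum automaton, provided it is designed with $\eps$ in mind. They asked whether one quantum automaton could handle every $\eps$, if its verdict is read off from the long-run fraction of time it spends on each guess. Kindler and O'Donnell~\cite{KO17} showed that it cannot. Here is an informal version of their result; the formal and stronger one is Theorem~\ref{thm:cts}.

\begin{theorem}[\cite{KO17}]\label{thm:informal}
Suppose a quantum finite automaton, fed a fair coin, guesses ``fair'' at least $2/3$ of the time in the long run. Then for some nonzero $\eps \in [-\frac12,\frac12]$ it fails to guess ``biased'' $2/3$ of the time when fed a $(\frac12+\eps)$-biased coin.
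\end{theorem}

The proof in~\cite{KO17}, which is the only earlier one we know of, shows that the fixed-point space of the automaton's average transition has the same dimension for all biases in $(0,1)$, and then applies a perturbation result for kernels of matrices. The dimension count rests on two versions of the decomposition of a channel into minimal enclosures~\cite{Wol12,BN12,CP15}.

Our proof needs no decomposition, no Kraus operators, no dimension count, and no perturbation theory. It does not even need complete positivity. Apart from compactness, the one result it quotes is that a compact convex set in finite dimensions is the convex hull of its extreme points.

The extreme-point argument we use has classical relatives. The closest is the principle that the identity element of a compact convex semigroup is an extreme point, which goes back to Wendel (see~\cite{CC59}); our key step is a concrete instance of it. For \emph{commuting} maps, it is known that a fixed point of a proper convex combination is fixed by each constituent~\cite{Fal73,AI77}. This is false for the noncommuting transitions of an automaton, and Theorem~\ref{thm:sandwich} can be viewed as a substitute. In quantum language, the key step resembles the fact that a recovery map for a mixture of errors corrects each of them~\cite{KL97}; the limiting channel appears as a recovery map in~\cite{BNPV10}. What we add is the observation that this argument gives an identity from which continuity follows at once.

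\section{Quantum automata and coin tosses}\label{sec:defs}

We work in the model of~\cite{KO17}. Let $\calH$ be a finite-dimensional Hilbert space and let $\bounded$ be the space of operators on it. A \emph{quantum-state} is a positive semidefinite operator of trace~$1$. The set $\calS$ of quantum-states is compact and convex, and it spans $\bounded$. A \emph{channel} is a completely positive, trace-preserving linear map on $\bounded$. Channels map $\calS$ into $\calS$, and they form a compact convex set that is closed under composition. We write composition as a product, and $\Phi\rho$ for $\Phi(\rho)$. All spaces are finite-dimensional, so limits may be taken in any norm.

A \emph{quantum automaton} consists of an initial quantum-state $\rho_0$, two channels $\Phi_0,\Phi_1$, and an operator $0 \preceq E_{\mathrm{fair}} \preceq I$. Reading the string $w \in \{0,1\}^t$ applies the channel
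\[
    \Phi_{[w]} = \Phi_{w_t} \cdots \Phi_{w_2}\Phi_{w_1}.
\]
In quantum-state $\rho$, the automaton guesses ``fair'' with probability $\tr(E_{\mathrm{fair}}\,\rho)$, and otherwise it guesses ``biased''.

\paragraph{Random inputs.} Suppose the input bits are independent, each equal to $1$ with probability $p \in [0,1]$. A string $w$ with $k$ ones and $t-k$ zeros then has probability $\mu_p(w) = p^k(1-p)^{t-k}$. Put $\Phi_p = p\Phi_1 + (1-p)\Phi_0$. Multiplying out gives
\begin{equation}\label{eqn:expand}
    \Phi_p^t = \sum_{w \in \{0,1\}^t} \mu_p(w)\,\Phi_{[w]},
\end{equation}
so the quantum-state after $t$ tosses is $\Phi_p^t\rho_0$.

\paragraph{Limiting acceptance.} For a channel $\Phi$, let
\[
    \Phi^\infty = \lim_{T\to\infty} \frac1T\sum_{t=1}^T \Phi^t.
\]
This limit exists (Fact~\ref{fact:cesaro} below). The long-run average probability of guessing ``fair'' is
\begin{equation}\label{eqn:f}
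    f(p) = \lim_{T\to\infty} \frac1T \sum_{t=1}^T \tr\bigl(E_{\mathrm{fair}}\,\Phi_p^t\rho_0\bigr) = \tr\bigl(E_{\mathrm{fair}}\,\Phi_p^\infty\rho_0\bigr).
\end{equation}
The main theorem of~\cite{KO17}, which we reprove, is the following.

\begin{theorem}\label{thm:cts}
For every quantum automaton, $f$ is continuous on $(0,1)$.
\end{theorem}

Theorem~\ref{thm:informal} follows: if $f(\frac12) \geq \frac23$, then $f(\frac12+\eps) > \frac13$ for all sufficiently small $|\eps|$.

\section{Outline of the proof}\label{sec:outline}

By~\eqref{eqn:f}, Theorem~\ref{thm:cts} is a consequence of the corresponding statement about channels.

\begin{theorem}\label{thm:operator}
For any channels $\Phi_0,\Phi_1$, the map $p \mapsto \Phi_p^\infty$ is continuous on $(0,1)$.
\end{theorem}

We first recall the basic properties of $\Phi^\infty$. They are standard (see~\cite[Prop.~6.3]{Wol12}), and we include a proof only for completeness.

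\begin{fact}\label{fact:cesaro}
For every channel $\Phi$, the limit $\Phi^\infty$ exists and is a channel. Moreover:
\begin{enumerate}
    \item[(a)] $\Phi\Phi^\infty = \Phi^\infty\Phi = \Phi^\infty$.
    \item[(b)] If a linear map $Q$ satisfies $\Phi Q = Q\Phi = Q$, then $\Phi^\infty Q = Q\Phi^\infty = Q$. In particular, $\Phi^\infty\Phi^\infty = \Phi^\infty$.
\end{enumerate}
\end{fact}

\begin{proof}
Let $A_T = \frac1T\sum_{t=1}^T\Phi^t$. By compactness, the sequence $(A_T)$ has a limit point $A$, which is a channel. Since $\Phi A_T = A_T\Phi = A_T + \frac1T(\Phi^{T+1}-\Phi)$, we have $\Phi A = A\Phi = A$. If $\Phi Q = Q\Phi = Q$, then $A_TQ = QA_T = Q$ for every $T$, and so $AQ = QA = Q$. Applied to two limit points $A, A'$, this gives $A = AA' = A'$. Hence $(A_T)$ converges, and its limit satisfies (a) and~(b).
\end{proof}

Everything now comes from one identity.

\begin{theorem}\label{thm:sandwich}
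For any channels $\Phi_0,\Phi_1$, any $p \in (0,1)$, and any $q \in [0,1]$,
\[
    \Phi_p^\infty\,\Phi_q^\infty\,\Phi_p^\infty = \Phi_p^\infty.
\]
\end{theorem}

We prove it in Section~\ref{sec:last}. Here is the complete deduction of continuity from it.

\begin{proof}[Proof of Theorem~\ref{thm:operator}]
Let $q_n \to p \in (0,1)$, and write $P = \Phi_p^\infty$. The set of channels is compact, so it is enough to show that every limit point $Q$ of the sequence $(\Phi_{q_n}^\infty)$ equals $P$. Passing to the limit in $\Phi_{q_n}\Phi_{q_n}^\infty = \Phi_{q_n}^\infty\Phi_{q_n} = \Phi_{q_n}^\infty$ gives $\Phi_pQ = Q\Phi_p = Q$. Thus $PQP = Q$, by Fact~\ref{fact:cesaro}(b). On the other hand, Theorem~\ref{thm:sandwich} says that $P\Phi_{q_n}^\infty P = P$, and passing to the limit gives $PQP = P$. So $Q = P$.
\end{proof}

\subsection{Intuition for Theorem~\ref{thm:sandwich}}

Let the automaton settle into equilibrium under a $p$-biased coin, switch to a $q$-biased coin, and then switch back. The theorem says that the automaton returns to the equilibrium it left. The second coin may move the automaton, but it leaves no permanent record.

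For a classical probabilistic automaton the reason is visible in the underlying Markov chain. Every equilibrium is a mixture of extreme ones, and each extreme one is the unique stationary distribution on a closed communicating class. Every input string has positive probability under the $p$-biased coin, so no string leads out of such a class. When the $p$-biased coin resumes, the automaton is still in the same class, and it returns to the same stationary distribution. This fails at $p = 0$, as does continuity: consider the automaton that remembers whether it has ever seen a~$1$.

Kindler and O'Donnell work with the quantum counterpart of these classes. We keep only the fact that the equilibrium is \emph{extreme}. After reading a random $p$-biased string and settling down again, the automaton is on average back where it began. An extreme point is not an average of other points, so it must be back where it began for \emph{every} string.

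\section{The last step: proof of Theorem~\ref{thm:sandwich}}\label{sec:last}

Recall that a point $\sigma$ of a convex set $\calC$ is \emph{extreme} if, whenever $\sigma$ is a convex combination of finitely many points of $\calC$ with positive weights, all of these points equal $\sigma$. We use Minkowski's theorem~\cite[Cor.~18.5.1]{Roc70}: a compact convex subset of a finite-dimensional real vector space is the convex hull of its extreme points.

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
Write $P = \Phi_p^\infty$, and let $\sigma$ be an extreme point of the compact convex set $\calC = P(\calS) \subseteq \calS$. By Fact~\ref{fact:cesaro} we have $P\sigma = \sigma$ and $P\Phi_p^t = P$ for every $t \geq 1$. So by~\eqref{eqn:expand},
\[
    \sigma = P\Phi_p^t\sigma = \sum_{w \in \{0,1\}^t} \mu_p(w)\, P\Phi_{[w]}\sigma.
\]
Each $P\Phi_{[w]}\sigma$ lies in $\calC$, because $\Phi_{[w]}\sigma \in \calS$. Each weight $\mu_p(w)$ is positive, because $0<p<1$. As $\sigma$ is extreme, it follows that
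\[
    P\Phi_{[w]}\sigma = \sigma \quad \text{for every string } w.
\]
Averaging with the weights $\mu_q(w)$ gives $P\Phi_q^t\sigma = \sigma$ for all $t \geq 1$, and hence $P\Phi_q^\infty\sigma = \sigma$. By Minkowski's theorem and linearity, this last equation holds for all $\sigma \in \calC$. That is, $P\Phi_q^\infty P\rho = P\rho$ for all $\rho \in \calS$, and $\calS$ spans $\bounded$.
\end{proof}

This completes the proof of Theorem~\ref{thm:cts}.

\begin{remark}
Nothing above is specific to quantum mechanics. The same proof works when $\calS$ is any compact convex set spanning a finite-dimensional vector space and ``channel'' means a linear map taking $\calS$ into $\calS$. In particular, it covers classical automata, and also positive trace-preserving maps that are not completely positive.
\end{remark}

We did not need the two dimension theorems of~\cite{KO17}, but they also follow from Theorem~\ref{thm:sandwich}. Write $V_1(\Phi)$ for the space of fixed points of $\Phi$. As in~\cite{KO17}, call channels $\Phi$ and $\wh\Phi$ \emph{combinatorially equivalent} if they can be written as $\Phi\rho = \sum_i K_i\rho K_i^\dagger$ and $\wh\Phi\rho = \sum_j \wh K_j\rho \wh K_j^\dagger$, with each $\wh K_j$ a scalar multiple of some $K_i$ and vice versa.

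\begin{corollary}[\cite{KO17}]
The dimension of $V_1(\Phi_p)$ is constant for $p \in (0,1)$. More generally, combinatorially equivalent channels have fixed-point spaces of equal dimension.
\end{corollary}

\begin{proof}
The map $\Phi^\infty$ fixes $V_1(\Phi)$ pointwise, and by Fact~\ref{fact:cesaro}(a) its range lies in $V_1(\Phi)$. So $\rank\Phi^\infty = \dim V_1(\Phi)$, and taking ranks in Theorem~\ref{thm:sandwich} gives
\begin{equation}\label{eqn:rank}
    \dim V_1(\Phi_p) \leq \dim V_1(\Phi_q) \qquad \text{for all } p \in (0,1),\ q \in [0,1].
\end{equation}
The first claim follows by symmetry.\footnote{The case $\dim V_1(\Phi_q) = 1$ of~\eqref{eqn:rank} is the theorem of Burgarth et al.~\cite{BCGPY13} that ergodicity of a channel survives mixing with another channel.} For the second, equivalence lets us write $\wh\Phi\rho = \sum_i a_iK_i\rho K_i^\dagger$ with $a_i \geq 0$. Choose $p \in (0,1)$ with $pa_i \leq 1$ for all $i$. Then $\Phi_0 = (\Phi - p\wh\Phi)/(1-p)$ is a channel, and with $\Phi_1 = \wh\Phi$ we have $\Phi_p = \Phi$. Now~\eqref{eqn:rank} with $q = 1$ gives $\dim V_1(\Phi) \leq \dim V_1(\wh\Phi)$, and the reverse inequality holds by symmetry.
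\end{proof}

\end{document}
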